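# Killing the Mishchenko bundle: a short proof that the geometric and analytic surgery groups agree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deeley and Goffeng showed that "higher APS index minus higher ρ-class" is an isomorphism from their geometric surgery group to the analytic surgery group of Higson and Roe. We give a short proof that treats both parities and all the defining relations at once. We change the coefficient algebra so that the Mishchenko bundle becomes stably zero, which reduces the theorem to the invariance of an ordinary index. The delocalized APS theorem, on which the original proof rests, is not used and follows as a corollary.

## 1. Introduction

Let Γ be a finitely generated group and $B=C^*_r(\Gamma)$. Let $X$ be a nonempty compact metric space with a map to the classifying space of Γ. Write $\tilde X$ for the associated cover, $L=\tilde X\times_\Gamma B$ for the Mishchenko bundle, and $D^*_X=D^*(\tilde X)^\Gamma$. Write $\mathcal S_n(X)$ for the geometric surgery group $\mathcal S^{geo}_n(X,L)$, where $n\in\mathbb Z/2$.

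There are two periodic exact sequences, from [DG1, Theorem 3.8] and from [HR]:

$$K_n^{geo}(X)\xrightarrow{\mu^{geo}}K_n^{geo}(pt;B)\xrightarrow{\ r\ }\mathcal S_n(X)\xrightarrow{\ \delta\ }K^{geo}_{n-1}(X)\to\cdots$$

$$K_n(X)\xrightarrow{\ \mu\ }K_n(B)\xrightarrow{\ j\ }K_n(D^*_X)\xrightarrow{\ q\ }K_{n-1}(X)\to\cdots$$

Here $\mu(z)=[L]\otimes_{C(X)}z$ is the assembly map [Ro, La]. The index map $\operatorname{ind}:K_n^{geo}(pt;B)\to K_n(B)$ is an isomorphism [DG1]. The Baum–Douglas map $\beta:K^{geo}_*(X)\to K_*(X)$ satisfies $\mu\beta=\operatorname{ind}\mu^{geo}$, and it is an isomorphism for finite CW complexes [BHS].

For a cycle $x$ with a choice of analytic data, called a decoration, Deeley and Goffeng put $\lambda(x)=j(\operatorname{ind}_{APS}x)-\rho(x)$. We write this out in (5) below.

**Theorem.**

1. *The class $\lambda(x)$ is independent of the decoration and defines a homomorphism $\lambda:\mathcal S_n(X)\to K_n(D^*_X)$.*
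2. *It is compatible with the exact sequences: $\lambda r=j\operatorname{ind}$ and $q\lambda=-\beta\delta$.*
3. *It is an isomorphism in both degrees if and only if β is. In particular it is an isomorphism for every finite CW complex.*

This is the isomorphism theorem [DG3, Theorem 2.5]. The sign in part 2 comes from the minus sign in front of ρ, and disappears if δ is given the opposite boundary orientation. The condition in part 3 is used tacitly in the five lemma step of [DG3], and §6 shows that it cannot be dropped. The delocalized Chern character of [DG3] is an independent construction and is not discussed here.

### Previous work

The whole difficulty is part 1. The only proof I know is that of [DG3], which is written out for even $n$. It has three separate arguments.

- Independence of the decoration uses spectral sections.
- Bordism invariance uses the delocalized APS theorem of Piazza and Schick [PS2, Theorem 3.1]. Its proof takes about fifteen pages and builds on [PS1].
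- Invariance under vector bundle modification uses a decomposition of Sobolev modules on sphere bundles and a vanishing argument in $D^*_X$.

Versions of the delocalized APS theorem have other proofs, by localization algebras [XY, Zei], by groupoids [Zen] and by relative K-homology [Ly]. These concern only the second argument. The monograph [DGM] develops APS theory for KK-bordisms and leaves the comparison of relative groups to a sequel.

### What is new

One argument replaces all three, and it also replaces the delocalized APS theorem. Suppose that $x$ represents zero. Its boundary is null in K-homology, which gives $\lambda(x)=j(b)$ for an explicit $b\in K_n(B)$. We must show that $b\in\operatorname{im}\mu$.

After reducing to the case where $X$ is a manifold, Poincaré duality provides a homomorphism $\iota:B\to\Lambda$ that makes $L$ stably zero and kills nothing in $K_*(B)$ outside $\operatorname{im}\mu$. Over Λ, a surgery cycle gives a compactly supported K-theory class, and $\iota_*b$ is its ordinary index. That index vanishes on null cycles, so $b\in\operatorname{im}\mu$.

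The idea of computing a secondary invariant by trivializing a flat bundle goes back to [APS]. It is used with von Neumann algebra coefficients in [AAS] and [DG1]. The new point is a change of coefficients that loses no information modulo $\operatorname{im}\mu$.

Besides the definitions and textbook KK-theory, the proof of part 1 quotes two results: "index equals spectral flow", stated in (1), and Poincaré duality, stated in (6). Neither involves $D^*_X$ or ρ-classes.

## 2. Definitions and standard facts

In this section Λ is any separable unital C\*-algebra. A Λ-bundle is a Hermitian bundle of finitely generated projective Λ-modules. Bundle isomorphisms are taken unitary, and smooth over manifolds. The constructions over Λ commute with \*-homomorphisms of the coefficient algebra, unital or not.

### 2.1 Trivializations

Our boundary operators are self-adjoint operators on Hilbert Λ-modules. If $n$ is odd, the module is graded, the operator $T$ is odd with component $T^+:H^+\to H^-$, and $-T$ carries the opposite grading. We write $T\ominus T'=T\oplus(-T')$.

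Two bounded invertible operators with compact difference have a difference class in $K_n(\Lambda)$:

$$d(T_0,T_1)=\begin{cases}[\chi_{>0}(T_1)]-[\chi_{>0}(T_0)],& n\text{ even},\\ [(T_0^+)^{-1}T_1^+],& n\text{ odd}.\end{cases}$$

It is additive under direct sums and invariant under unitary equivalence and norm-continuous homotopy. Moreover

$$d(T_0,T_1)+d(T_1,T_2)=d(T_0,T_2),\qquad d(-T_0,-T_1)=d(T_1,T_0).$$

Let $M$ be a closed Riemannian spin$^c$ manifold of dimension $n-1$ mod 2. A *trivialization* of a Λ-bundle $\mathcal A$ on $M$ is an invertible operator $T=D_{\mathcal A}+A$. Here $D_{\mathcal A}$ is the Dirac operator twisted by some connection on $\mathcal A$, and $A$ is smoothing. A trivialization of a formal difference $\mathcal A\ominus\mathcal A'$ is defined in the same way from the Dirac operator $D_{\mathcal A}\ominus D_{\mathcal A'}$ on $M\sqcup-M$. It may mix the two summands.

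Two trivializations of the same bundle have compact resolvents and bounded difference. So their phases $\operatorname{sgn}T_i=T_i|T_i|^{-1}$ have compact difference, and we put $d(T_0,T_1)=d(\operatorname{sgn}T_0,\operatorname{sgn}T_1)$. We write $\gamma^*T$ for the pullback of $T$ by a bundle isomorphism γ.

### 2.2 The APS index

Let $W$ be a compact spin$^c$ manifold of dimension $n$ mod 2. Let $\mathcal A$ be a Λ-bundle on $W$, and let $T=D+A$ be a trivialization of $\mathcal A|_{\partial W}$. Attach $[0,\infty)\times\partial W$ to $W$, and in the Dirac operator replace the tangential part $D$ by $D+\chi(t)A$. Here χ vanishes near $(-\infty,0]$ and equals 1 for large $t$. The result is Fredholm, and its index is the APS index $I_W(\mathcal A,T)\in K_n(\Lambda)$. It is additive under direct sums.

For an isomorphism $\gamma:\mathcal A\to\mathcal A'$ over $M$ and a trivialization Σ of $\mathcal A\ominus\mathcal A'$, let $C_\gamma(\Sigma)$ be the APS index on $M\times[0,1]$. The bundle is $\mathcal A\times[0,1]$, identified with $\mathcal A'$ by γ at the negatively oriented end.

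Let $\mathcal D(T_0,T_1)$ be the Dirac operator on $\mathbb R\times M$ with tangential part $T(t)=T_0+\chi(t)(T_1-T_0)$. For even $n$ its positive part is $\partial_t+T(t)$. The theorem "index equals spectral flow" says that

$$\operatorname{index}\mathcal D(T_0,T_1)=d(T_0,T_1).\tag{1}$$

See [Wa] for both parities, and also [vdD, Corollary 5.16] and [BCDR, §9]. We fix orientation conventions so that the sign in (1) is positive. This is forced by the definition of λ, which would otherwise depend on the decoration.

The next lemma is standard [LP]. We include the usual cut-and-paste proof [Bu].

**Lemma 1.**

- (a) $I_W(\mathcal A,T_1)-I_W(\mathcal A,T_0)=d(T_0,T_1)$. *In particular the same formula holds for $C_\gamma$.*
- (b) $C_\gamma(\gamma^*T\ominus T)=0$.
- (c) *For bundles $\mathcal A,\mathcal A'$ on $W$ and an isomorphism γ between them over $\partial W$,*

$$I_W(\mathcal A,\gamma^*T)-I_W(\mathcal A',T)=\operatorname{ind}_W[\mathcal A,\mathcal A',\gamma].$$

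Here $\operatorname{ind}_W:K^0(W,\partial W;\Lambda)\to K_n(\Lambda)$ is the pairing with the fundamental class. It is the index of the extension by zero to any closed spin$^c$ manifold of the same dimension that contains $W$.

*Proof.* By Rellich's lemma, a bounded perturbation with compact support does not change the index. The operator $\mathcal D(T,T)$ has invertible square $-\partial_t^2+T^2$. This gives (b).

Suppose that two operators agree on separating necks $[0,1]\times M$. Cut both necks and reglue them crosswise. Rotating the two necks into each other, through an angle $\theta(t)$ that goes from $0$ to $\pi/2$, gives a unitary. It intertwines the old and new direct sums up to a bounded term with compact support. So the sum of the indices is unchanged.

For (a), apply this to the operator defining $I_W(\mathcal A,T_0)$ and to $\mathcal D(T_0,T_1)$. We obtain the operator defining $I_W(\mathcal A,T_1)$ and the invertible operator $\mathcal D(T_0,T_0)$. Now use (1).

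For (c), apply it to the operator defining $I_W(\mathcal A,\gamma^*T)$ and to the Dirac operator of $\mathcal A'\cup\mathcal A'$ on the double of $W$. We obtain the operator defining $I_W(\mathcal A',T)$ and the Dirac operator of $\mathcal A\cup_\gamma\mathcal A'$. The class $[\mathcal A\cup_\gamma\mathcal A']-[\mathcal A'\cup\mathcal A']$ is the extension by zero of $[\mathcal A,\mathcal A',\gamma]$. ∎

### 2.3 ρ-classes

Let $(H,F)$ be a Fredholm module of degree $n-1$ over $C(X)$. For a Λ-bundle $\mathcal N$ on $X$, given by a projection $p\in M_k(C(X)\otimes\Lambda)$, put

$$H_{\mathcal N}=p(H\otimes\Lambda^k),\qquad F_{\mathcal N}=p(F\otimes1)p.$$

Modulo compact operators, $F_{\mathcal N}$ is a symmetry that does not depend on the choice of $p$. If $F$ is degenerate, this holds exactly. A *lift* of $F_{\mathcal N}$ is an invertible operator that differs from it by a compact operator.

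For $\mathcal N=L$, the space $H_L\otimes_B\ell^2\Gamma$ is an equivariant $\tilde X$-module. Compact operators on $H_L$ act on it as elements of the equivariant Roe algebra, and $F_L$ acts as an element of $D^*_X$. This is how $j$ and $q$ are defined [HR, Ro].

So a lift $T$ of $F_L$ has a class $\rho(T)\in K_n(D^*_X)$. For even $n$ it is $[\chi_{>0}(T)]$. For odd $n$ it is $[T^+]$, after stabilizing and identifying the representations $H^\pm$. Directly from the definitions,

$$q\rho(T)=[H,F],\tag{2}$$

$$\rho(T_1)-\rho(T_0)=j\,d(T_0,T_1).\tag{3}$$

The class ρ is additive, natural in $X$, and constant along norm-continuous paths of pairs $(F,T)$. If $F$ is degenerate then $\rho(F_L)=0$, because $F\oplus F^{\oplus\infty}\cong F^{\oplus\infty}$.

Now let $E,E'$ be vector bundles on $M$, let $f:M\to X$ be continuous, and let $(H,F)$ be the Fredholm module of $D_E\ominus D_{E'}$ over $C(X)$. We omit $f^*$ from the notation. If $R$ is a trivialization of $(E\ominus E')\otimes\mathcal N$, then $\operatorname{sgn}R$ is a lift of $F_{\mathcal N}$. For $\mathcal N=L$, the class $\rho(R):=\rho(\operatorname{sgn}R)$ is the usual higher ρ-class, pushed forward to $X$.

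### 2.4 Cycles and the map λ

We follow [DG1]. Let $(Z,Q)$ be a compact pair with a map $Q\to X$. A *cocycle* $\xi=(\mathcal E,\mathcal E',E,E',\alpha)$ consists of $B$-bundles $\mathcal E,\mathcal E'$ on $Z$, vector bundles $E,E'$ on $Q$, and an isomorphism over $Q$

$$\alpha:\mathcal E\oplus(E'\otimes L)\longrightarrow\mathcal E'\oplus(E\otimes L).\tag{4}$$

Its opposite is $\xi^{op}=(\mathcal E',\mathcal E,E',E,\alpha^{-1})$. The *degenerate* cocycles are the sums of cocycles of three kinds:

- $\xi\oplus\xi^{op}$;
- $(\mathcal E,\mathcal E,0,0,1)$;
- $(0,0,E,E,1)$.

A *cycle* $x=(W,\xi,f)$ consists of a compact spin$^c$ manifold $W$, a map $f:\partial W\to X$, and a cocycle on $(W,\partial W)$. Its boundary is $\delta x=(\partial W,E,f)-(\partial W,E',f)$. The group $\mathcal S_n(X)$ consists of the cycles of dimension $n$ mod 2, under disjoint union, modulo the following relations.

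- Isomorphism, homotopy of α, addition of a degenerate cocycle, and the identification of direct sum with disjoint union.
- Bordism. If $Z$ is a compact spin$^c$ manifold with $\partial Z=W\cup_{\partial W}Q$, then the restriction to $W$ of a cocycle on $(Z,Q)$ is null.
- Vector bundle modification. For an even-rank spin$^c$ bundle on $W$, with associated sphere bundle $\pi:\hat W\to W$ and Bott bundle $\mathfrak b$, we have $x\sim(\hat W,\mathfrak b\otimes\pi^*\xi,f\pi)$.

A *decoration* of $x$ consists of a metric, connections, and trivializations $T$ of $\mathcal E|_{\partial W}$, $T'$ of $\mathcal E'|_{\partial W}$ and $R$ of $(E\ominus E')\otimes L$. Decorations exist after adding a trivial bundle to both $\mathcal E$ and $\mathcal E'$ ([LP], [DG2, Lemma 3.14]). As in [DG3], we make this stabilization when necessary.

The operator $T\ominus T'\ominus R$ trivializes the source of α minus its target. In our notation, [DG3, Definition 2.2] reads

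$$\lambda(x)=j\Big(I_W(\mathcal E,T)-I_W(\mathcal E',T')-C_\alpha(T\ominus T'\ominus R)\Big)-\rho(R).\tag{5}$$

This expression is additive under disjoint union of decorated cycles and natural in $X$.

## 3. Killing the Mishchenko bundle

In §3 and §4, $X$ is a closed smooth manifold. Put $P=C_0(T^*X)$. Poincaré duality ([CS], [Ka, §4]) gives classes $\Delta\in K_0(C(X)\otimes P)$ and $\varepsilon\in KK(P\otimes C(X),\mathbb C)$ with

$$\Delta\otimes_P\varepsilon=1\in KK(C(X),C(X)).\tag{6}$$

**Lemma 2.** *There are a separable unital C\*-algebra Λ and a \*-homomorphism $\iota:B\to\Lambda$ with the following properties.*

- (i) *The kernel of $\iota_*:K_*(B)\to K_*(\Lambda)$ is contained in $\operatorname{im}\mu$.*
- (ii) *There is an isomorphism $u:\iota_*L\oplus G\to G$, where $G$ is a trivial Λ-bundle on $X$.*

*Proof.* Let $e=[L]\otimes_{C(X)}\varepsilon\in KK(P,B)=KK^1(SP,B)$. Represent $e$ by a semisplit extension

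$$0\to B\otimes\mathbb K\to B'\to SP\to0.$$

Its connecting maps are given by the product with $e$, also after tensoring with $C(X)$ [Bl, §§17.6, 19.5]. Let Λ be $B'$ with a unit adjoined, and let ι be the inclusion $B\subset B\otimes\mathbb K\subset\Lambda$. Adjoining a unit is injective on K-theory.

By exactness, every element of $\ker\iota_*$ has the form $y\otimes_Pe=\mu(y\otimes_P\varepsilon)$ with $y\in K_*(P)$. This proves (i).

By (6) we have $[L]=\Delta\otimes_Pe$. Exactness then gives $\iota_*[L]=0$ in $K_0(C(X)\otimes\Lambda)$, which is (ii). ∎

Fix ι and a smooth $u$. They turn a cocycle ξ on $(Z,Q)$ into an ordinary relative K-theory class, as follows. Push all $B$-bundles forward by ι, keeping their names. Choose a vector bundle $V$ with $E'\oplus E\oplus V=Q\times\mathbb C^k$. The bundle

$$\mathcal K=(E'\oplus E\oplus V)\otimes G$$

is trivial, so it extends over $Z$. Let $u_E:(E\otimes L)\oplus\mathcal K\to\mathcal K$ be $1\otimes u$ on $E\otimes(L\oplus G)$ and the identity on the other summands. Define $u_{E'}$ in the same way. Over $Q$ we obtain the isomorphism

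$$\gamma:\ \mathcal E\oplus\mathcal K\xrightarrow{u_{E'}^{-1}}\mathcal E\oplus(E'\otimes L)\oplus\mathcal K\xrightarrow{\alpha\oplus1}\mathcal E'\oplus(E\otimes L)\oplus\mathcal K\xrightarrow{u_E}\mathcal E'\oplus\mathcal K.\tag{7}$$

Put $\xi^u=[\mathcal E\oplus\mathcal K,\mathcal E'\oplus\mathcal K,\gamma]\in K^0(Z,Q;\Lambda)$. This class does not depend on $V$, because any two embeddings of $E'\oplus E$ in trivial bundles are stably homotopic.

**Lemma 3.** *The formula $\tau(W,\xi,f)=\operatorname{ind}_W\xi^u$ defines a homomorphism $\tau:\mathcal S_n(X)\to K_n(\Lambda)$.*

*Proof.* By (7), the assignment $\xi\mapsto\xi^u$ respects isomorphisms, homotopies, direct sums, pullbacks, and tensor products with vector bundles on $Z$.

It also kills degenerate cocycles. Passing to $\xi^{op}$ replaces γ by $\gamma^{-1}$, and $(\mathcal E,\mathcal E,0,0,1)$ gives $\gamma=1$. For $(0,0,E,E,1)$, let $v$ be the isometry $u|_G$. On the two copies of $E\otimes G$,

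$$\gamma=\begin{pmatrix}v^*&0\\1-vv^*&v\end{pmatrix}=\begin{pmatrix}0&1\\1&0\end{pmatrix}\begin{pmatrix}1-vv^*&v\\v^*&0\end{pmatrix}.$$

This is a product of two self-adjoint unitaries, so it is homotopic to the identity.

For a bordism $(Z,Q)$, the extension by zero of $\xi^u$ from $W$ to $\partial Z$ extends over $Z$. Its index vanishes by bordism invariance. A vector bundle modification replaces $\xi^u$ by $\mathfrak b\otimes\pi^*\xi^u$, which has the same index by the Thom isomorphism. ∎

## 4. λ vanishes on null cycles

**Proposition 4.** *Let $X$ be a closed manifold and let $x=(W,\xi,f)$ be a decorated cycle with $f$ smooth. If $x$ represents zero in $\mathcal S_n(X)$, then $\lambda(x)=0$.*

*Proof.* We use only that $\beta\delta x=0$ and $\tau(x)=0$. Put $M=\partial W$.

**Step 1. We write $\lambda(x)=j(b)$.**

Let $(H,F)$ be the Fredholm module of $D_E\ominus D_{E'}$ over $C(X)$. Its class is $\beta\delta x=0$. So there are a degenerate module $F^\circ$ and an operator homotopy $F_s$ from $F_0=F\oplus F^\circ$ to a degenerate module $F_1$. Fix them.

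Let $\mathcal N$ be a smooth bundle on $X$ over any coefficient algebra. The operators $(F_s)_{\mathcal N}$ form a path of symmetries in the Calkin algebra. Such a path is implemented by a path of unitaries, even in the graded case, and this path of unitaries lifts. So there is a continuous path of lifts $T_s$ of $(F_s)_{\mathcal N}$ with $T_1=(F_1)_{\mathcal N}$. For any trivialization $R_0$ of $(E\ominus E')\otimes\mathcal N$, put

$$a(\mathcal N,R_0)=d\big(T_0,\ \operatorname{sgn}R_0\oplus F^\circ_{\mathcal N}\big).$$

If $T_s'$ is another such path, then $d(T_s,T_s')$ is constant and vanishes at $s=1$. So $a$ does not depend on the path. It follows that $a$ is additive under direct sums, invariant under isomorphisms of $\mathcal N$, and natural in the coefficient algebra. Also

$$a(\mathcal N,R_1)-a(\mathcal N,R_0)=d(R_0,R_1).\tag{8}$$

For $\mathcal N=L$ we have $\rho(T_0)=\rho(T_1)=0$ and $\rho(F^\circ_L)=0$. So (3) gives $\rho(R)=j\,a(L,R)$. Hence $\lambda(x)=j(b)$, where

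$$b=I_W(\mathcal E,T)-I_W(\mathcal E',T')-C_\alpha(T\ominus T'\ominus R)-a(L,R).\tag{9}$$

It now suffices to prove that $\iota_*b=\tau(x)$. Indeed $\tau(x)=0$, so Lemma 2(i) will give $b\in\operatorname{im}\mu=\ker j$.

Every term of (9) is natural in the coefficient algebra. From now on we push all data forward by ι, keeping their names, so that the right side of (9) is $\iota_*b$.

**Step 2. We express $a(L,R)$ through $u$.**

A Dirac operator over $\mathbb C$ with vanishing index becomes invertible after adding a finite rank operator on its kernel. This applies to $E\ominus E'$, since $[H,F]=0$. It also applies to $V\ominus V$, and to trivial bundles since $M$ bounds. Tensoring with the trivial bundle $G$ gives trivializations

$$S\ \text{ of }(E\ominus E')\otimes G,\qquad S'\ \text{ of }(V\ominus V)\otimes G,\qquad Y\ \text{ of }\mathcal K|_M.$$

Invariance under $u$ gives $a(G,S)=a(L\oplus G,u^*S)$. By additivity and (8),

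$$a(L,R)=a(L\oplus G,R\oplus S)-a(L\oplus G,u^*S)=d(u^*S,R\oplus S).\tag{10}$$

**Step 3. We compute one class in two ways.**

For a trivialization Σ of $\mathcal K\ominus\mathcal K$ on $M$, put

$$c=C_\gamma\big((T\ominus T')\oplus\Sigma\big)-C_1(\Sigma).$$

By Lemma 1(a), $c$ does not depend on Σ.

First take $\Sigma=(-S)\oplus S\oplus S'$, according to the decomposition

$$\mathcal K\ominus\mathcal K=\big((E'\ominus E)\oplus(E\ominus E')\oplus(V\ominus V)\big)\otimes G.$$

Pull back by $u_{E'}$ at one end of the cylinder and by $u_E$ at the other. By (7), this turns γ into $\alpha\oplus1$. It turns the summand $-S$ into $-u^*S$ and leaves the other summands alone.

Now use Lemma 1(a) to replace $-u^*S$ by $-(R\oplus S)$. The resulting operator is the direct sum of $T\ominus T'\ominus R$ and Σ. Therefore

$$C_\gamma\big((T\ominus T')\oplus\Sigma\big)=C_\alpha(T\ominus T'\ominus R)+C_1(\Sigma)+d(u^*S,R\oplus S).$$

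By (10) this says that $c=C_\alpha(T\ominus T'\ominus R)+a(L,R)$. So

$$\iota_*b=I_W(\mathcal E,T)-I_W(\mathcal E',T')-c.\tag{11}$$

Next take $\Sigma=Y\ominus Y$, and put $\hat T=T\oplus Y$ and $\hat T'=T'\oplus Y$. By Lemma 1(b) and (a),

$$c=C_\gamma(\hat T\ominus\hat T')=d(\gamma^*\hat T',\hat T).$$

Add and subtract $I_W(\mathcal K,Y)$ in (11), then apply Lemma 1(a) and (c):

$$\begin{aligned}\iota_*b&=I_W(\mathcal E\oplus\mathcal K,\hat T)-d(\gamma^*\hat T',\hat T)-I_W(\mathcal E'\oplus\mathcal K,\hat T')\\&=I_W(\mathcal E\oplus\mathcal K,\gamma^*\hat T')-I_W(\mathcal E'\oplus\mathcal K,\hat T')\\&=\operatorname{ind}_W\xi^u=\tau(x).\qquad\blacksquare\end{aligned}$$

## 5. Proof of the theorem

Let $X$ again be any nonempty compact metric space.

**Part 1.** Let $x$ and $y$ be decorated cycles whose underlying cycles, up to the stabilization of §2.4, are equal or differ by one generating relation. We must show that $\lambda(x)=\lambda(y)$.

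All the maps to $X$ that occur in the relation factor smoothly through one compact manifold $N$ with a continuous map $g:N\to X$. For a bordism take $N=Q$, and otherwise take $N=\partial W$. Replace $N$ by its double, extending $g$ by folding, and add a point. Then $N$ is closed and nonempty. Give it the cover $g^*\tilde X$.

Now $x=g_*x_0$ and $y=g_*y_0$ for decorated cycles $x_0,y_0$ over $N$, which have smooth reference maps and are equivalent over $N$. Let $-y_0$ be $y_0$ with the opposite spin$^c$ structure. Both $x_0\sqcup-y_0$ and $y_0\sqcup-y_0$ represent zero in $\mathcal S_n(N)$. Proposition 4 gives

$$\lambda(x_0)=-\lambda(-y_0)=\lambda(y_0).$$

Applying $g_*$ gives $\lambda(x)=\lambda(y)$. Since (5) is additive under disjoint union, λ is a homomorphism.

**Part 2.** If $W$ is closed, (5) reduces to $j$ of the index, so $\lambda r=j\operatorname{ind}$. Since $qj=0$, equation (2) gives $q\lambda(x)=-q\rho(R)=-\beta\delta x$.

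**Part 3.** The maps β, ind and λ form, up to sign, a morphism between the two periodic exact sequences of §1, and ind is an isomorphism. By the five lemma, λ is an isomorphism in both degrees if and only if β is. ∎

**Corollary (delocalized APS theorem, in both parities).** *Let $W$ be a compact spin$^c$ manifold with a Γ-cover, let $E$ be a vector bundle on $W$, and let $T$ be a trivialization of $(E\otimes L)|_{\partial W}$. Then $j\,I_W(E\otimes L,T)=\rho(T)$ in $K_n(D^*_W)$.*

*Proof.* Take $X=W$, let $f$ be the inclusion of $\partial W$, and let $\xi=(E\otimes L,0,E|_{\partial W},0,1)$. This cycle is null-bordant through $W\times[0,1]$. Decorate it with $R=T$. The cylinder term in (5) vanishes by Lemma 1(b), and $\lambda=0$ by the theorem. ∎

## 6. The condition on β is needed

The introduction of [DG3] states the isomorphism for compact metric spaces. In that generality parts 1 and 2 hold, but bijectivity can fail.

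Let Γ be trivial and $X=\{0\}\cup\{1/k:k\ge1\}$. Maps from manifolds to $X$ are locally constant, so $K_0^{geo}(X)=\bigoplus_X\mathbb Z$ is countable. On the other hand, $K_0(X)=\operatorname{Hom}(C(X,\mathbb Z),\mathbb Z)$ is uncountable. By the exact sequences, $\mathcal S_1(X)$ is countable and $K_1(D^*_X)$ is not.

Requiring $X$ to be geodesic does not help. For the Hawaiian earring, the singular homology group $H_1$ is torsion-free and contains a nonzero class whose winding numbers around all the circles vanish [EK]. A loop representing this class is nonzero in $K_1^{geo}(X)$, as its homological Chern character shows. It is killed by β, because $K_1(X)\cong\prod\mathbb Z$ through the winding numbers.
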